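\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\bf C}}
\newcommand{\B}{{\bf B}}
\newcommand{\D}{{\bf D}}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1:}\par}

\title[Carleson measures for general weights]{Testing conditions do not characterize Carleson measures for general weights}
\author{Claude}
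\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a continuous weight $w$ on the unit disc for which no local testing condition of bounded rank, even combined with the reproducing kernel test, characterizes the Carleson measures of the Bergman space $A^2(w)$. The test functions may depend on $w$ in any way. Local testing also fails for weighted holomorphic Besov spaces of every order in the ball of $\C^n$. For $1<p<\infty$, $p\ne2$, the same construction gives a weighted Bergman space on the disc that is not isomorphic to a complemented subspace of $L^p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $w$ be a weight on the unit ball $\B^n$ of $\C^n$ and let $R$ be the radial derivative. Given $1<p<\infty$, $s\in\R$ and an integer $k\ge0$ with $k>s$, the Besov space $B^p_s(w)$ is formed by the holomorphic functions with finite norm
$$\|f\|^p=\int_{\B^n}|(I+R)^kf(z)|^p(1-|z|^2)^{(k-s)p-1}w(z)\,dv(z).$$
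For a general weight the space depends on $k$, which we regard as part of the data. The case $k=0$ gives the weighted Bergman spaces, and on the unit disc $\D$ we write $A^p(w)$ for the holomorphic part of $L^p(w\,dA)$. A positive measure $\mu$ is a Carleson measure for one of these spaces if the inclusion $J_\mu$ of the space into $L^p(\mu)$ is bounded.

These measures have been described for many classes of weights. For Bergman spaces, see \cite{Lu} for B\'ekoll\'e weights and \cite{PR1,PR2} for radial and nonradial weights with doubling properties. For Dirichlet and Besov spaces in the disc, see \cite{KS,ARS}. In the ball, Cascante and Ortega reduced the problem to one for a positive kernel.

\begin{theorem}[\cite{CO}]
Let $s>0$ and let $w$ belong to the B\'ekoll\'e class $B_p$. Suppose that $w$ is doubling of order $d+1$, in the sense of \cite{CO}, with $0\le d-sp<1$. Then $\mu$ is a Carleson measure for $B^p_s(w)$ if and only if the kernel $|1-z\overline y|^{s+\frac1p-n-1}$ defines a bounded operator from $L^p(w\,dv)$ to $L^p(\mu)$.
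\end{theorem}

Inequalities for positive kernels of this type are decided by testing on characteristic functions \cite{SWZ}. For $p=2$, testing has also proved sufficient for kernels with cancellation. This is the case for the unweighted Besov--Sobolev spaces of the ball \cite{Tc,VW}, for all model spaces \cite{LSSUW}, and for the Bergman projection of the disc between two arbitrary measures \cite{CLZ}. Testing on reproducing kernels alone is not always enough \cite{NV}.

It is natural to ask whether a theorem of this kind holds for every weight. We show that it does not, even in the disc. The test functions must be allowed to depend on $w$, because the problem for $A^2(w)$ is unchanged when $w$ and $\mu$ are both multiplied by $|g|^2$, with $g$ holomorphic and zero free. So we restrict only their supports and their number.

\begin{definition}
A testing system of rank $r$ assigns to each dyadic square $Q\subset\C$ of side $\ell(Q)\le1$ a vector space $V_Q$, of dimension at most $r$, of Borel functions on $\D$ that vanish outside the concentric square $rQ$. The testing constant of $\mu$ is the least $C$ such that
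\begin{equation}\label{test}
\Big|\int f\,\overline b\,d\mu\Big|\le C\,\|f\|\,\|b\|_{L^2(\mu)}
\end{equation}
for all $Q$, all $b\in V_Q$, and all $f$ in the space with $f\overline b\in L^1(\mu)$. The kernel constant of $\mu$ is $\sup_a\|K_a\|_{L^2(\mu)}/\|K_a\|$, where $K_a$ is the reproducing kernel at $a$.
\end{definition}

Both constants are at most $\|J_\mu\|$. Condition (\ref{test}) tests $J_\mu^*$ on $b$, and the choice $b=\one_Qf$ gives the local test of $J_\mu$ on $f$. A system may contain characteristic functions of dyadic squares or dyadic Carleson boxes, their products with kernels or with polynomials of bounded degree, and the functions of any local $T(b)$ theorem. Our main result is the following.

\begin{theoremA}
There is a continuous weight $0<w\le1$ on $\D$ with this property. For every testing system and every $\varepsilon>0$ there is a finitely supported measure $\mu$ such that
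\begin{itemize}
\item[(i)] $J_\mu:A^2(w)\to L^2(\mu)$ has norm $1$;
\item[(ii)] the testing constant and the kernel constant of $\mu$ are at most $\varepsilon$.
\end{itemize}
Consequently, for every testing system there is a finite measure for which both constants are finite and which is not a Carleson measure for $A^2(w)$.
\end{theoremA}

By (i), the tests of $J_\mu J_\mu^*$ on $V_Q$, as in \cite{VW}, and of $J_\mu^*J_\mu$ on the kernels also hold with constant $\varepsilon$, and so do those of their powers. Corollary \ref{besov} extends the failure of (\ref{test}) to $B^2_s(w)$ for all $n$, $s$ and $k$.

Bounded projections, which are a basic tool in \cite{CO}, can be lost as well. Recall that $A^p(w)$ is complemented in $L^p(w)$ if $w\in B_p$ \cite{Be}, and that the unweighted space $A^p$ is isomorphic to $\ell^p$ \cite{LP}.

\begin{theoremB}
Let $1<p<\infty$. There is a continuous weight $0<w\le1$ on $\D$ such that, for every finite dimensional subspace $X$ of $L^p$ and every $\varepsilon>0$, the identity of $X$ factors through $A^p(w)$ with constant at most $1+\varepsilon$. If $p\ne2$, then $A^p(w)$ is not isomorphic to a complemented subspace of any $L^p$ space.
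\end{theoremB}

Both theorems rest on Proposition \ref{step}. Take a space of polynomials on a finite set and an arbitrary function $\gamma$ on that set. We place many copies of the set in the gaps of a Cantor Julia set. The result is again a space of polynomials. Up to a small error, it is the direct sum of the copies and of one more function, which equals $\gamma$ on all the copies at once.

Three ideas come from earlier work. Placing mass in the gaps of a Cantor set, at zeros of its Cauchy transform, is a device from \cite{LSU}. The use of triangular truncation to defeat testing is familiar from operator valued Carleson embeddings and paraproducts; see \cite{NTV,Me}. Lemma \ref{round} is a form of the rounding argument of \cite{BF}.

Section 2 contains the construction for finitely supported weights. In section 3 we pass to continuous weights and prove Theorem B. Theorem A is proved in section 4.

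We write $A\preceq B$ if $A\le CB$ with an absolute constant $C$, and $A\simeq B$ if also $B\preceq A$. A constant $C_p$ depends only on $p$. The norm of $L^2(\lambda)$ is $\|\cdot\|_\lambda$, and $\cP_N$ is the space of polynomials of degree less than $N$. We use Koebe's distortion theorems freely. We also use Burkholder's theorem \cite{Bu} that, for $1<p<\infty$, a martingale and its square function have comparable $L^p$ norms.

\section{Discrete weights in $\D$}

\begin{definition}
A configuration $(Z,\lambda,H)$ consists of a finite set $Z\subset\overline\D$, a positive measure $\lambda$ with support $Z$, and a space $H=\{hP;\,P\in\cP_N\}$ of functions on $Z$. Here $1\le N\le\#Z$, and $h$ is a given function without zeros on $Z$. For $a\in\C$ we put $H(a)=\{hP;\,P\in\cP_N,\ P(a)=0\}$.
\end{definition}

Replacing $\lambda$ by $|h|^2\lambda$, we may assume that $h=1$ when convenient.

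\begin{lemma}\label{division}
Let $h=1$, and let $q$ be the orthonormal polynomial of degree $N-1$ for $\lambda$. Its zeros lie in $\overline\D$, and:
\begin{itemize}
\item[(i)] $|P(x)|\le3\|P\|_\lambda|q(x)|$ for $P\in\cP_N$ and $|x|\ge2$.
\item[(ii)] Let $f$ be holomorphic near $\{|x|\le\varrho\}$, $\varrho\ge2$, and let $P\in\cP_N$ interpolate $f$ at the zeros of $xq(x)$. Then
$$\|f-P\|_\lambda\le\max_{|x|\le1}\Big|\frac1{2\pi i}\int_{|y|=\varrho}\frac{f(y)}{q(y)(y-x)}\frac{dy}y\Big|.$$
\end{itemize}
\end{lemma}

\proofof{lemma \ref{division}}
If $q=(x-b)q_1$, then $q\perp q_1$ gives $b\int|q_1|^2d\lambda=\int x|q_1|^2d\lambda$, so $|b|\le1$. For fixed $|x|\ge2$, the polynomial $y\mapsto(P(y)q(x)-q(y)P(x))/(x-y)$ is orthogonal to $q$. Hence
$$P(x)\int\frac x{x-y}|q(y)|^2d\lambda(y)=q(x)\int\frac x{x-y}P(y)\overline{q(y)}\,d\lambda(y).$$
Since $x/(x-y)$ has real part at least $2/3$ and modulus at most $2$, (i) follows. By Hermite's formula, $f-P$ is $xq(x)$ times the integral in (ii), and $\|xq\|_\lambda\le1$.\qed

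\medskip
In the next statement $\cS$ is a finite set with a probability $\pi$. For a family $(f_S)_{S\in\cS}$ of functions on $Z$ we write $[f_S]_p=(\sum_S\pi(S)\|f_S\|_\lambda^p)^{1/p}$.

\begin{proposition}\label{step}
Let $(Z,\lambda,H)$ be a configuration and $\gamma$ a function on $Z$ with $\|\gamma\|_\lambda\le2$. Let $\tau\ge100$ and $\delta=\tau^{-1/2}$. There exist
\begin{itemize}
\item a finite probability space $(\cS,\pi)$ with $\pi(S)\le1/\tau$ for all $S$,
\item univalent maps $\varphi_S:\{|x|<\tau/2\}\to\D$, $S\in\cS$, with disjoint images,
\item a probability $\sigma$ on a finite set $E\subset\D$ disjoint from these images,
\item a configuration $(Z',\lambda',H')$ with
$$Z'=E\cup\bigcup_S\varphi_S(Z),\qquad\lambda'=\sigma+\sum_S\pi(S)(\varphi_S)_*\lambda,$$
\end{itemize}
with the following properties, where $F_S=F\circ\varphi_S$ on $Z$.

{\rm(a)} For every $F\in H'$ we can write $F_S=f_S+c_S\gamma+e_S$, with $f_S\in H$, $c_S\in\C$, and
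\begin{gather*}
\sum_S\pi(S)|c_S|^2\le\|F\|_\sigma^2,\qquad\max_S\pi(S)|c_S|^2\le\delta^2\|F\|_\sigma^2,\\
[e_S]_p\le C_p\delta\|F\|_{L^p(\sigma)}\qquad(1<p\le2).
\end{gather*}

{\rm(b)} Given $c\in\C$ and $f_S\in H$, there is $F\in H'$ with
$$\|F-c\|_{L^p(\sigma)}+[F_S-f_S-c\gamma]_p\le C_p\delta\,(|c|+[f_S]_p)\qquad(2\le p<\infty).$$

{\rm(c)} For each $a\in\C$ there are $S_a\in\cS$ and $a'\in\C$ such that, if $c=0$ and $f_{S_a}\in H(a')$, the function in {\rm(b)} can be taken in $H'(a)$.

{\rm(d)} Put $z_S=\varphi_S(0)$ and $d_S=\tau|\varphi_S'(0)|$. There is a finite family of pairs $(z,\ell')\in\D\times(0,\infty)$, carrying masses of sum $\preceq\log\tau$, such that whenever $d_S\le\ell\le\tau$, some pair of mass at least $\pi(S)$ satisfies $\ell'\simeq\ell$ and $|z-z_S|\preceq\ell$.
\end{proposition}

It is essential that the constants do not depend on the initial configuration.

\proofof{proposition \ref{step}}
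We assume $h=1$. We work in the disc $|z|<2$; a final contraction by $1/2$ brings everything into $\D$.

{\it The construction.} Let $g_0$ be a polynomial equal to $\gamma$ on $Z$, and put $g(x)=g_0(x)+(x/2)^Mq(x)$. Fix $M\ge4$ so large that
\begin{equation}\label{g}
\|g-\gamma\|_\lambda\le\delta,\qquad|g_0(x)|\le\tfrac12|x/2|^M|q(x)|\quad(|x|\ge3).
\end{equation}
The zeros of $G(\zeta)=g(\tau\zeta)$ then lie in $|\zeta|<1/4$. Put
$$\beta=(2/\tau)^M,\qquad L=\lceil\beta^{-2}/\tau\rceil,\qquad\rho=\tau^2,$$
so that $L\ge\tau$ and $\beta\sqrt L\simeq\delta$. Let $\Phi(z)=\rho(z^m-1)$, and let $\Phi_l$ be its $l$-th iterate. The integer $m$ is chosen last and is large. In this proof $o(1)$ refers to $m\to\infty$, with the preceding data fixed.

For each $m$-th root of unity $\omega$, the map $\psi_\omega(\zeta)=\omega(1+\zeta/\rho)^{1/m}$ is a branch of $\Phi^{-1}$ on $|\zeta|<\rho$, with values in $|z|<2$. Moreover,
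\begin{equation}\label{branch}
|\psi_\omega(\zeta)-\omega|\le\frac1m\quad(|\zeta|\le\rho/2),\qquad|\psi_\omega'(\zeta)|\le\frac2{\rho m}\quad(|\zeta|\le2).
\end{equation}
The branches of $\Phi_l^{-1}$ on $|\zeta|<\rho$ are the univalent maps $\psi_S=\psi_{\omega_0}\circ\dots\circ\psi_{\omega_{l-1}}$, where $S=(\omega_0,\dots,\omega_{l-1})$ is a word of length $|S|=l$. Put $z_S=\psi_S(0)$ and $d_S=|\psi_S'(0)|$.

Let $E=\{z_S;\,|S|=2L\}$, with the uniform probability $\sigma$. We identify a point of $E$ with its word, and write $\E_S$ for the mean over the points whose word begins with $S$. Let $\cS$ be the set of words of even length less than $2L$, and define
$$\pi(S)=\frac{m^{-|S|}}L,\qquad\varphi_S(x)=\psi_S(x/\tau),\qquad U_S=\psi_S(\{|\zeta|<1/2\}).$$
For $z\in\overline{U_S}$ we have
\begin{equation}\label{orbit}
|\Phi_l(z)-\omega_l|\le1/m\quad(l<|S|),\qquad|\Phi_l(z)|\ge2^m\quad(l\ge|S|+2).
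\end{equation}
The first inequality also holds on $E$, for $l<2L$. So $E$ and the sets $\overline{U_S}$, $S\in\cS$, are pairwise disjoint.

From now on $l$ runs over $0,2,\dots,2L-2$. Let $\Psi=\prod_lG\circ\Phi_l$, and let $\mathcal U$ be the space of rational functions $u=P/\Psi$ with $\deg P\le\deg\Psi$. To $u\in\mathcal U$ we associate the function $F$ on $Z'$ given by
$$F=u\ \text{ on }E,\qquad F_S(x)=g(x)\,u(\psi_S(x/\tau)).$$
By (\ref{orbit}), the last product is holomorphic near $\{|x|\le\tau/2\}$, and $F=h'P$ with $h'$ free of zeros on $Z'$. Also $\deg\Psi<m^{2L}=\#E$ for large $m$. These functions $F$ form the space $H'$.

The next lemma recovers the behaviour of $u$ in $U_S$ from its values on $E$. We prove it afterwards.

\begin{lemma}\label{residue}
Let $m$ be large, $u\in\mathcal U$, $S\in\cS$ and $l=|S|$. If $\phi$ is holomorphic near the annulus $1/2\le|\zeta|\le3$ and $|\phi|\le1$ on it, then
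$$\Big|\frac1{2\pi i}\int_{|\zeta|=1/2}u(\psi_S(\zeta))\phi(\zeta)\frac{d\zeta}\zeta-\E_S\Big[u\,\frac{\rho\,\phi(\Phi_l)}{\rho+\Phi_{l+1}}\Big]\Big|\le2^{-m/2}\|u\|_{L^1(\sigma)}.$$
\end{lemma}

{\it Proof of {\rm(a)}.} Let $u_l$ be the conditional expectation of $u|_E$ given the first $l$ letters, and put $c_S=\E_Su$. The two bounds for $c_S$ follow from $\|u_l\|_\sigma\le\|u\|_\sigma$ and $L\ge\tau$. Apply Lemma \ref{division}(ii) to $F_S-c_Sg$, with $\varrho=\tau/2$. We get $f_S\in H$ such that
$$\|F_S-c_Sg-f_S\|_\lambda\le\max_{|x|\le1}\Big|\frac1{2\pi i}\int_{|\zeta|=1/2}(u\circ\psi_S-c_S)\,\phi_x\,\frac{d\zeta}\zeta\Big|,$$
where
$$\phi_x(\zeta)=\frac{g(\tau\zeta)}{q(\tau\zeta)(\tau\zeta-x)}.$$
These functions do not depend on $m$, and (\ref{g}) gives $|\phi_x|\preceq1/(\beta\tau)$ on the unit circle. On $E$ we have
$$\frac{\rho\,\phi_x(\Phi_l)}{\rho+\Phi_{l+1}}=\frac{\rho\,\phi_x(\omega_l)}{\rho+\omega_{l+1}}+o(1),$$
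and the main term depends only on the first $l+2$ letters. Lemma \ref{residue}, applied to $u-c_S$, therefore gives
$$\|F_S-c_Sg-f_S\|_\lambda\preceq\frac{\E_S|u_{l+2}-u_l|}{\beta\tau}+o(1)\big(\E_S|u|+\|u\|_{L^1(\sigma)}\big).$$
For $1<p\le2$, the inequalities of H\"older and Burkholder give
$$\Big(\frac1L\sum_l\|u_{l+2}-u_l\|_{L^p(\sigma)}^p\Big)^{1/p}\le\Big\|\Big(\frac1L\sum_l|u_{l+2}-u_l|^2\Big)^{1/2}\Big\|_{L^p(\sigma)}\le\frac{C_p}{\sqrt L}\|u\|_{L^p(\sigma)}.$$
Since $1/(\beta\tau\sqrt L)\le\delta$ and $\|g-\gamma\|_\lambda\le\delta$, (a) follows.

{\it Proof of {\rm(b)} and {\rm(c)}.} The constant $u=c$ gives $F_S=cg$, so by (\ref{g}) we may assume $c=0$. Fix $a\in\C$; for (b) any $a$ will do. If $a\in U_S$ for some $S\in\cS$, put $S_a=S$ and $a'=\tau\Phi_{|S|}(a)$. Otherwise choose $S_a$ and $a'$ arbitrarily. Let $\chi_S=1$ if $a\in U_S$, and $\chi_S(z)=(z-a)/(z_S-a)$ if not. In both cases $|\chi_S(z)|\le1+8|z-z_S|/d_S$. Define the polynomials
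$$\Lambda_S(z)=\chi_S(z)\Big(\frac{\psi_S'(0)\,\Phi_{|S|}(z)}{z-z_S}\Big)^3,$$
and put
$$v_l=\sum_{|S|=l}\Lambda_S\cdot\frac{f_S}g(\tau\Phi_l),\qquad u=\sum_lv_l.$$
By Lemma \ref{division}(i) and (\ref{g}),
\begin{equation}\label{decay}
|(f_S/g)(\tau\zeta)|\le6\beta|\zeta|^{-M}\|f_S\|_\lambda\qquad(|\zeta|\ge1/2).
\end{equation}
Hence $u$ is bounded at infinity and belongs to $\mathcal U$. Under the hypothesis of (c), each term of the polynomial $\Psi u$ vanishes at $a$. It remains to prove the estimate in (b).

Let $S\ne T$ be words of length $l$. Write $S=I\omega S'$ and $T=I\omega'T'$, with $\omega\ne\omega'$ and $|S'|=|T'|=i$, and put
$$\alpha(T,S)=(m^{i+1}|\omega-\omega'|)^{-2},\qquad\alpha(T,T)=1.$$
This symmetric matrix has row sums $\preceq1$. Thus the numbers $f_T^*=\sum_{|S|=|T|}\alpha(T,S)\|f_S\|_\lambda$ satisfy $\|f^*\|_{L^p(\pi)}\preceq[f_S]_p$.

Let $z=\psi_T(\zeta)$ with $|\zeta|\le\rho/2$. For $S\ne T$, (\ref{branch}) gives $|z-z_S|\succeq d_I|\omega-\omega'|$ and $d_S\preceq d_I(2/(\rho m))^{i+1}$. Therefore
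$$|\Lambda_S(z)|\preceq\rho^3\Big(\frac{d_S}{|z-z_S|}\Big)^2\preceq\rho\,\alpha(T,S).$$
Also $|\Lambda_T(z)|\preceq\rho$, because $|z-z_T|\simeq d_T|\zeta|$. Since $\Lambda_S(z_T)=\one_{\{S=T\}}$, the Schwarz lemma yields
$$|\Lambda_S(\psi_T(\zeta))-\one_{\{S=T\}}|\preceq\alpha(T,S)|\zeta|.$$
So the function $V_T=v_l\circ\psi_T$, which is holomorphic in $1/4<|\zeta|<\rho$, satisfies
\begin{gather}
\|g(x)V_T(x/\tau)-f_T(x)\|_\lambda\preceq f_T^*/\tau,\label{own}\\
|V_T(\zeta)|\preceq\beta|\zeta|^{1-M}f_T^*\qquad(1/2\le|\zeta|\le\rho/2).\label{ring}
\end{gather}
The mean of $V_T$ on the unit circle equals its mean on $|\zeta|=\rho/2$, which has modulus $\preceq\beta^2f_T^*$. Its mean over the $m$-th roots of unity differs from this by $o(1)f_T^*$.

On $E$ define $X_l=V_T(\omega_l)$, where $T=(\omega_0,\dots,\omega_{l-1})$. Then $|X_l|\preceq\beta f_T^*$ and $|\E_TX_l|\preceq\beta^2f_T^*$. Apply Burkholder's theorem to the martingale differences $X_l-\E_TX_l$. For $p\ge2$ and every $l'\le2L$ we obtain
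\begin{equation}\label{partial}
\Big\|\sum_{l<l'}X_l\Big\|_{L^p(\sigma)}\le C_p(\beta\sqrt L+\beta^2L)\|f^*\|_{L^p(\pi)}\le C_p\delta\,[f_S]_p.
\end{equation}

By (\ref{orbit}) and (\ref{ring}), $v_l=X_l+o(1)f_T^*$ on $E$, and also on each $U_S$ with $|S|>l$. On $U_S$ with $|S|<l$ we have $|\Lambda_T|\preceq|\Phi_l|^3$ for all $|T|=l$. There (\ref{orbit}) and (\ref{decay}) give
$$|v_l|\preceq2^{-m}\sum_{|T|=l}\|f_T\|_\lambda=o(1)[f_S]_p.$$
Now (\ref{partial}) with $l'=2L$ bounds $\|F\|_{L^p(\sigma)}$. With $l'=|S|$, together with (\ref{own}) and $\|g\|_\lambda\le3$, it bounds $[F_S-f_S]_p$.

{\it Proof of {\rm(d)}.} We have $z_{I\omega}=\psi_I(\omega)$ and $d_{I\omega}\simeq d_I/(\rho m)$. Take a word $I$ with $|I|<2L$ and an integer $i$ with $1\le2^i\le\rho m$. Choose at most $\min(2^i,m)$ of the $m$-th roots of unity so that every root is at distance $\preceq2^{-i}$ from a chosen one. For each chosen $\omega$, give the pair $(z_{I\omega},2^{-i}d_I)$ the mass $m^{-|I|-1}/L$. The mass used for $I$ is $\preceq m^{-|I|}L^{-1}\log\rho$, so the total is $\preceq\log\tau$. Add the pairs $(0,2^i)$, $1\le2^i\le2\tau$, each with mass $1$; they serve for $\ell\ge1$.

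If $d_S\le\ell<1$, take initial segments $I$ and $I\omega$ of $S$ with $d_{I\omega}\le\ell\le d_I$. Then $|z_S-z_{I\omega}|\preceq\ell$ and $\pi(S)\le m^{-|I|-1}/L$, so one of the pairs attached to $I$ has the required properties.\qed

\proofof{lemma \ref{residue}}
Let $\mathcal N$ be the supremum of $|u|$ outside $\bigcup_{S\in\cS}U_S$. The function $\Gamma_i=\Phi_i'/(m^i\Phi_i)$ is the Cauchy transform of the uniform probability on the zeros of $\Phi_i$. For $i\ge1$ these zeros lie in $|\zeta|<2$ and are invariant under multiplication by $m$-th roots of unity. Hence $\zeta\Gamma_i(\zeta)=1+O(2^{-m})$ for $|\zeta|\ge\rho/2$. Since $\Gamma_i(\zeta)=\rho\zeta^{m-1}\Gamma_{i-1}(\Phi(\zeta))$, it follows that
\begin{equation}\label{gap}
\Gamma_i(\zeta)=-\zeta^{m-1}(1+O(2^{-m}))\qquad(|\zeta|=1/2,\ i\ge2).
\end{equation}

Put $i=2L-l$. Apply the residue theorem to $(u\circ\psi_S)\,\phi\,\zeta^{-m}\Gamma_i$ on the annulus, with the sets $U_T$ removed for $T\in\cS$, $0<|T|<i$. The only poles left are the zeros of $\Phi_i$. As $\zeta^{-m}=\rho/(\rho+\Phi(\zeta))$, their residues add up to the mean $\E_S$ in the statement.

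By (\ref{gap}), the inner circle contributes the integral in the statement, up to $O(2^{-m}\mathcal N)$. The outer circle contributes $O(3^{-m}\mathcal N)$. On $\partial U_T$ we have $|\zeta^{-m}|\preceq1$, and the substitution $\eta=\Phi_{|T|}(\zeta)$ turns $\Gamma_i(\zeta)d\zeta$ into $m^{-|T|}\Gamma_{i-|T|}(\eta)d\eta$. By (\ref{gap}) this curve contributes $O(m^{-|T|}2^{-m}\mathcal N)$. So the difference in the statement is $O(L2^{-m}\mathcal N)$.

It remains to bound $\mathcal N$. Let $C_*$ denote constants independent of $m$ and $u$. Let $\mathcal M$ be the largest modulus of the moments
$$\int_{|\zeta|=1/2}u(\psi_S(\zeta))\,\zeta^b\,d\zeta,\qquad S\in\cS,\quad0\le b<\deg G.$$
The estimate just proved gives $\mathcal M\le C_*(m^{2L}\|u\|_{L^1(\sigma)}+2^{-m}\mathcal N)$.

On $|\zeta|\le1/2$, the function $u\circ\psi_S$ is the sum of a holomorphic function and a quotient $P_S/G$ with $\deg P_S<\deg G$. The moments determine $P_S$ linearly, so $|P_S/G|\le C_*\mathcal M$ on $|\zeta|=1/3$. For $z$ outside all the $U_S$, Cauchy's formula reads
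$$u(z)-u(\infty)=\sum_{S\in\cS}\frac1{2\pi i}\int_{|\zeta|=1/3}\frac{P_S(\zeta)}{G(\zeta)}\,\frac{\psi_S'(\zeta)\,d\zeta}{z-\psi_S(\zeta)},$$
and each term has modulus at most $C_*\mathcal M$. Comparing with a point of $E$ where $|u|\le\|u\|_{L^1(\sigma)}$, we get $\mathcal N\le\|u\|_{L^1(\sigma)}+C_*m^{2L}\mathcal M$. For large $m$ the two inequalities give $\mathcal N\le C_*m^{4L}\|u\|_{L^1(\sigma)}$, and the lemma follows.\qed

\medskip
We now iterate. Let $(Y,\PP_Y)$ be a finite probability space without null points, and let $\gamma_1,\dots,\gamma_J$ be orthogonal functions in $L^2(\PP_Y)$ of norm at most $2$. Place $Y$ and one more point $z_*$ in $\D$. Start from the configuration with $N=1$, $h(z_*)=1$ and $h=\delta$ on $Y$, whose measure is $\PP_Y$ plus the unit mass at $z_*$. Apply Proposition \ref{step} with $\gamma_J,\dots,\gamma_1$ in turn, always with the same $\tau$. Each $\gamma_t$ is regarded as a function on all the copies of $Y$ built so far, and as zero elsewhere.

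Let $(\cS_t,\pi_t)$ be the space produced when $\gamma_t$ is added, and let $(\Omega,\PP)$ be the product of these spaces, with expectation $\E$. The final configuration $(Z,\lambda,H)$ contains a copy of $\Omega\times Y$, and
$$\lambda=\nu+\mu_0,\qquad\mu_0=\PP\times\PP_Y,$$
where $\nu$ lives on the rest of $Z$. We call it the \emph{tower} over $\gamma_1,\dots,\gamma_J$. A string $v=(S_1,\dots,S_t)$ has length $|v|=t$, and we identify it with the set of $\xi\in\Omega$ that begin with it.

\begin{proposition}\label{tower}
There is an absolute constant $c_0>0$ such that, if $A\ge1$ and $AJ\delta\le c_0$, the tower has the following properties.

{\rm(a)} Every $F\in H$ equals $\sum_tc_t(\xi)\gamma_t(y)+e(\xi,y)$ on $\Omega\times Y$, where
\begin{gather*}
\sum_t\E|c_t|^2\le4\|F\|_\nu^2,\qquad\|e\|_{\mu_0}\preceq J\delta\|F\|_\nu,\\
\E(|c_t|^2\one_v)\le4\delta^2\|F\|_\nu^2\qquad(|v|\ge t).
\end{gather*}
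In particular, $\|F\|_\lambda\preceq\|F\|_\nu$.

{\rm(b)} Suppose that each $c_t$ depends only on $S_1,\dots,S_{t-1}$, and that $\sum_t\E|c_t|^2\le1$. Then some $F\in H$ has $\|F\|_\nu\le2$ and $\|F-\sum_tc_t\gamma_t\|_{\mu_0}\preceq J\delta$.

{\rm(c)} Let $d\mu=d\PP(\xi)\,d\mu_\xi(y)$, where $\mu_\xi\le A\PP_Y$ and $\|\gamma_t\|_{\mu_\xi}\le2$ for all $\xi$ and $t$. If $F\in H$ is orthogonal in $L^2(\nu)$ to $H(a)$ for some $a\in\C$, then $\|F\|_\mu\preceq\|F\|_\nu$.
\end{proposition}

\proofof{proposition \ref{tower}}
We use induction on the number of steps; the initial configuration is trivial. We show that a step multiplies the constants by at most $1+C\delta$, adds at most $C\delta$ to the errors in (a) and (b), and adds at most $C\sqrt A\,\delta$ to the constant in (c). Here $C$ is absolute, so a small $c_0$ closes the induction.

Let $\gamma$ be the function being added, and let $\nu'=\sigma+\sum\pi(S)(\varphi_S)_*\nu$. Decompose $F\in H'$ as in Proposition \ref{step}(a). Since $\gamma$ vanishes on the support of $\nu$,
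\begin{equation}\label{energy}
\sum_S\pi(S)\big(|c_S|^2+\|f_S\|_\nu^2\big)\le(1+C\delta)^2\|F\|_{\nu'}^2.
\end{equation}
Applying the inductive hypothesis to each $f_S$ gives (a).

In (b) the coefficient of $\gamma$ is a constant $c$. We obtain each $f_S$ from the inductive hypothesis and apply Proposition \ref{step}(b), using $\|f_S\|_\lambda\preceq\|f_S\|_\nu$.

For (c), let $F\perp H'(a)$. Put $f_S'=f_S$ for $S\ne S_a$, and let $f_{S_a}'$ be the orthogonal projection of $f_{S_a}$ on $H(a')$ in $L^2(\nu)$. Write $\theta^2=\sum\pi(S)\|f_S'\|_\nu^2$. Proposition \ref{step}(c) turns the family $(f_S')$ into a function $F'\in H'(a)$, and
$$0=\langle F,F'\rangle_{\nu'}=\theta^2+O(\delta)\,\theta\,\|F\|_{\nu'}.$$
Hence $\theta\preceq\delta\|F\|_{\nu'}$. Recall also that $\pi(S_a)|c_{S_a}|^2\le\delta^2\|F\|_\sigma^2$. So, up to an error of norm $\preceq\sqrt A\,\delta\|F\|_{\nu'}$ in $L^2(\mu)$, we have $F_S=c_S\gamma$ for $S\ne S_a$, and $F_{S_a}=f_{S_a}-f_{S_a}'$. The inductive hypothesis applies to this last function. If it holds with constant $B\ge2$, then (\ref{energy}) gives the constant $B(1+C\delta)+C\sqrt A\,\delta$ for $F$.\qed

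\section{Weighted Bergman spaces}

We now put a sequence of configurations into a single Bergman space. For $j\ge1$ let $D_j$ be the closed disc with centre $1-2^{-j}$ and radius $2^{-j-2}$. Put
$$G_j(z)=e^{M_j(z-x_j)},\qquad x_j=1-\tfrac{11}8\,2^{-j}.$$
The line $\operatorname{Re}z=x_j$ strictly separates $D_j$ from the preceding discs.

\begin{proposition}\label{weight}
Let $1<p<\infty$. For each $j\ge1$ let $(Z_j,\lambda_j,H_j)$ be a configuration with multiplier $h_j$, let $\nu_j$ be a positive measure on $Z_j$, and let $\tau_j\ge100$, $\delta_j=\tau_j^{-1/2}$. Let $\Theta_j$ be a complex affine map of $\{|x|\le2\tau_j\}$ onto $D_j$. If $M_1,M_2,\dots$ are successively chosen large enough, there is a continuous weight $0<w\le1$ on $\D$ with the following properties. Fix $j$, and for $f\in A^p(w)$ put $\widetilde f=h_j\cdot(f/G_j)\circ\Theta_j$ on $Z_j$. Then:
\begin{itemize}
\item[(i)] $\|\widetilde f\|_{L^p(\nu_j)}\le\|f\|$.
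\item[(ii)] There is $F\in H_j$ with $\|\widetilde f-F\|_{\lambda_j}\le2\delta_j\|f\|$.
\item[(iii)] If $F=h_jP\in H_j$, the entire function $f=G_j\cdot(P\circ\Theta_j^{-1})$ satisfies $\widetilde f=F$ and $\|f\|^p\le\|F\|_{L^p(\nu_j)}^p+(4\delta_j\|F\|_{\lambda_j})^p$.
\end{itemize}
\end{proposition}

\proofof{proposition \ref{weight}}
Fix $j$ and omit it from the notation. Replacing $\lambda$ and $\nu$ by $|h|^2\lambda$ and $|h|^p\nu$, assume $h=1$. Let $W$ be the sum of three continuous functions on $\C$:
\begin{itemize}
\item the convolution of $\nu$ with a radial probability density of small support;
\item $\delta^p|q|^{-p}$ times a radial probability density supported in $\tau\le|x|\le2\tau$;
\item a small positive multiple of $e^{-|x|^2}$.
\end{itemize}
Let $u$ be holomorphic near $\{|x|\le2\tau\}$, and put $\mathcal I=\int_{|x|\le2\tau}|u|^pW\,dA$. The first term and subharmonicity give $\int|u|^pd\nu\le\mathcal I$. The second term and Lemma \ref{division}(ii), averaged over $\varrho$, give $P\in\cP_N$ with
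$$\|u-P\|_\lambda\le\frac2\tau\,\delta^{-1}\mathcal I^{1/p}=2\delta\,\mathcal I^{1/p}.$$
For $P\in\cP_N$, the second term contributes at most $(3\delta\|P\|_\lambda)^p$ to $\int_\C|P|^pW\,dA$, by Lemma \ref{division}(i). Since $\cP_N$ is finite dimensional, the other two terms can be chosen so that this integral is at most $\int|P|^pd\nu+(4\delta\|P\|_\lambda)^p$.

Let $W_j\,dA$ be the image of $W\,dA$ under $\Theta_j$, and put
$$w_j=|G_j|^{-p}W_j,\qquad w=\min\big(1,\inf_jw_j\big).$$
If $M_j$ is large, then $w_j\le\min(1,w_1,\dots,w_{j-1})$ on $D_j$, and $w_j\ge1$ on the set $\{z\in\D;\,\operatorname{Re}z\le1-\frac32\,2^{-j}\}$, which contains $D_1,\dots,D_{j-1}$. Thus $w$ is positive and continuous, $w\le w_j$ on $\D$, and $w=w_j$ on $D_j$. This gives (i), (ii) and (iii).\qed

\medskip
Larger values of $M_j$ allow us to handle derivatives as well.

\begin{lemma}\label{laplace}
Let $p=2$ and let $\epsilon_j>0$ be given. The numbers $M_j$ can be chosen so that
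$$|(M_jz)^k(I+R)^{-k}f(z)-f(z)|\le\epsilon_j|G_j(z)|\,\|f\|$$
for all $f\in A^2(w)$, $z\in\Theta_j(Z_j)$ and $0\le k\le j$.
\end{lemma}

\proofof{lemma \ref{laplace}}
In this proof the constants may depend on anything except $f$ and $M_j,M_{j+1},\dots$. For $k\ge1$,
$$(I+R)^{-k}f(z)=\frac1{(k-1)!}\int_0^1\Big(\log\frac1t\Big)^{k-1}f(tz)\,dt.$$
Choose $t_0<1$ so that the segment $[t_0z,z]$ lies in the interior of $D_j$. Since $w=|G_j|^{-2}W_j$ on $D_j$, the function $u=f/G_j$ and its derivative are $O(\|f\|)$ on the segment. There $f(tz)=G_j(z)e^{-M_jz(1-t)}u(tz)$, and $\operatorname{Re}z>0$. So the range $t_0\le t\le1$ contributes
$$(M_jz)^{-k}G_j(z)\big(u(z)+O(\|f\|/M_j)\big).$$
At the points of $\D$ with real part at most $\operatorname{Re}z$ we have $w\ge c\min(1,|G_j|^{-2})$. For $t\le t_0$, the mean value inequality on the disc of centre $tz$ and radius $\eta=\frac12(1-t_0)\operatorname{Re}z$ gives $|f(tz)|\le Ce^{-\eta M_j}|G_j(z)|\,\|f\|$. It remains to take $M_j$ large.\qed

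\proofof{theorem B}
Let $Y$ be finite, and let $X\subset L^p(\PP_Y)$ have a basis $\gamma_1,\dots,\gamma_J$ that is orthonormal in $L^2(\PP_Y)$. Build the tower over this basis with two changes: at each step $\tau$ is chosen anew, and the new measure $\sigma$ is multiplied by $\delta^{p/2}$. For a function $F$ on $Z$, let $\E F$ be the function on $Y$ obtained by averaging over $\Omega$. We claim that for any $\epsilon>0$ we can achieve
\begin{equation}\label{contain}
\dist(\E F,X)\le\epsilon\|F\|_{L^p(\nu)}\quad(F\in H),\qquad\dist(\gamma_t,H)\le\epsilon\quad(1\le t\le J),
\end{equation}
with distances taken in $L^p(\PP_Y)$ and $L^p(\lambda)$.

For the initial configuration and $X=\{0\}$, this holds with $\epsilon=\delta$. Suppose it holds for the span of the functions added so far, and add $\gamma$. All norms on the functions on the old set $Z$ are equivalent, with constants independent of the new $\tau$. Let $F\in H'$. By Proposition \ref{step}(a) with exponent $\min(p,2)$, we have $\sum\pi(S)F_S=f+c\gamma+e$, where $f\in H$ and
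$$\|e\|_\lambda=O(\delta)\|F\|_{L^p(\sigma)}=O(\delta^{1/2})\|F\|_{L^p(\nu')}.$$
Since $\gamma=0$ on the support of $\nu$, we get $\|f\|_{L^p(\nu)}\le(1+O(\delta^{1/2}))\|F\|_{L^p(\nu')}$. Conversely, use part (b) with exponent $\max(p,2)$. It shows that a fixed function $f+c\gamma$, repeated on all the copies and extended by zero to $E$, is within $O(\delta^{1/2})$ of $H'$. So the step increases $\epsilon$ by only $O(\delta^{1/2})$, which proves the claim.

Choose a sequence $X_j$ of such spaces which, in each dimension, is dense among the subspaces of $L^p$ for the Banach--Mazur distance. Take configurations satisfying (\ref{contain}) for $X_j$, with $\epsilon=\epsilon_j$. Apply Proposition \ref{weight} with $\nu_j=\lambda_j$ and with $\tau_j$ large in terms of the $j$-th configuration. The map $f\mapsto\E\widetilde f$ is a contraction on $A^p(w)$, and its values are within $3\epsilon_j\|f\|$ of $X_j$. Composing it with a fixed projection on $X_j$ gives an operator $\Pi:A^p(w)\to X_j$. The second part of (\ref{contain}) and (iii) give an operator $\iota:X_j\to A^p(w)$. Both have norm at most $1+O(\epsilon_j)$, and $\Pi\iota=I+O(\epsilon_j)$, with constants depending only on $X_j$ and its basis. If $\epsilon_j\to0$ fast enough, the first assertion follows.

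Suppose now that $A^p(w)$ is isomorphic to a complemented subspace of an $L^p$ space. Then the identities of all finite dimensional subspaces of $L^p$ factor uniformly through $L^p$ spaces. Let $X$ be a closed subspace of $\ell^p$, and exhaust it by an increasing sequence of finite dimensional subspaces. By reflexivity, $X$ is complemented in their ultraproduct. An ultraproduct of $L^p$ spaces is an $L^p$ space, so the identity of $X$ factors through one, and $X$ has the approximation property. But $\ell^p$ has a subspace without this property if $p>2$ \cite{Da} or $p<2$ \cite{Sz}.\qed

\section{Carleson measures for weighted Bergman and Besov spaces}

Theorem A will be deduced from the following statement.

\begin{theorem}\label{main}
There is a continuous weight $0<w\le1$ on $\D$ such that, for every large $j$ and every testing system of rank $j$, there is a finitely supported measure $\mu$ on $D_j$ whose testing and kernel constants for $A^2(w)$ are $\preceq1$, while $\|J_\mu\|\succeq\log j$.
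\end{theorem}

We need two lemmas. The first one counts the squares that can be used to test a given part of a tower. Consider a tower with $\tau\ge2^j$, placed in $D_j$ by the map $\Theta_j$ with $\tau_j=\tau$. For a string $v=(S_1,\dots,S_t)$, the map
$$\varphi_v=\Theta_j\circ\varphi_{S_1}\circ\dots\circ\varphi_{S_t}$$
is univalent on $|x|<\tau/2$. Let $U_v$ be its image. The sets $U_v$ with $|v|=t$ are disjoint, and the copy of $v\times Y$ lies in $\varphi_v(\overline\D)$. A dyadic square $Q$ with $\ell(Q)\le1$ is called \emph{large for} $v$ if $jQ$ meets $\varphi_v(\overline\D)$ and is not contained in $U_v$.

\begin{lemma}\label{count}
For each $t$, only finitely many squares are large for some string of length $t$, and
$$\sum_Q\max\{\PP(v);\,|v|=t,\ Q\text{ is large for }v\}\le C_j\log\tau,$$
where the sum is over these squares and $C_j$ depends only on $j$.
\end{lemma}

\proofof{lemma \ref{count}}
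Put $z_v=\varphi_v(0)$ and $d_v=\tau|\varphi_v'(0)|$. Each $\varphi_v$ has distortion bounded by an absolute constant on $\overline\D$, so $d_{vS}\simeq|\varphi_v'(0)|d_S$. Let $|v'|<t$, and let $(z,\ell')$ be a pair of mass $\theta$ given by Proposition \ref{step}(d) for $\cS_{|v'|+1}$. Give the pair $(\varphi_{v'}(z),|\varphi_{v'}'(0)|\ell')$ the mass $\PP(v')\,\theta\,\tau^{|v'|+1-t}$. Add the pairs $(z_\emptyset,2^{-i})$, $0\le i\le j+3$, each with mass $1$. The total mass is $\preceq\log\tau$.

Let $|v|=t$ and $d_v\le\ell\le1$. Then some pair $(z,\ell')$ of mass at least $\PP(v)$ has $\ell'\simeq\ell$ and $|z-z_v|\preceq\ell$. This is clear if $\ell\ge d_\emptyset=2^{-j-3}$. Otherwise, take initial segments $v'$ and $v'S$ of $v$ with $d_{v'S}\le\ell\le d_{v'}$, apply (d) to $S$, and recall that each later entry of $v$ has probability at most $1/\tau$.

If $Q$ is large for $v$, then $j\ell(Q)\succeq d_v$. Take the string $v$ that attains the maximum, and assign to $Q$ the pair just found for $\ell=\max(\ell(Q),d_v)$. Then $\ell'/j\preceq\ell(Q)\preceq\ell'$ and $\dist(z,Q)\preceq j\ell'$. So the number of squares assigned to one pair is bounded in terms of $j$.\qed

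\begin{lemma}\label{round}
Let $I_Q(v,t)\ge0$, where $Q$ and $v$ range over finite sets and $t$ takes $\kappa$ values. Suppose that $\sum_{v,t}I_Q(v,t)\le a$ for all $Q$ and $\sum_{Q,t}I_Q(v,t)\le b$ for all $v$. Then there are choices $t(v)$ such that $\sum_vI_Q(v,t(v))\le(2a+4b)/\kappa$ for all $Q$.
\end{lemma}

\proofof{lemma \ref{round}}
For each $v$, at least half of the values of $t$ satisfy $\sum_QI_Q(v,t)\le2b/\kappa$. Let $x(v,\cdot)$ be the uniform probability on these values. The sums $s_Q=\sum_{v,t}I_Q(v,t)x(v,t)$ are then at most $2a/\kappa$.

Let $\mathcal V$ be the set of pairs with $0<x(v,t)<1$, and suppose that it is not empty. Call $Q$ heavy if $\sum_{\mathcal V}I_Q(v,t)>4b/\kappa$. Fewer than $\#\mathcal V/2$ indices $Q$ are heavy, and at most $\#\mathcal V/2$ indices $v$ occur in $\mathcal V$. So we can move the variables of $\mathcal V$ along a line, keeping fixed all the sums $\sum_tx(v,t)$ and the heavy sums $s_Q$, until one of them reaches $0$ or $1$. Repeat until $\mathcal V$ is empty. Each $s_Q$ is constant while $Q$ is heavy, and changes by at most $4b/\kappa$ afterwards.\qed

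\proofof{theorem \ref{main}}
{\it The weight.} Fix $j$. Let $\varepsilon_1,\dots,\varepsilon_j$ be independent random signs, and put
$$\eta_i=\sum_{l=1}^i\frac{\varepsilon_l}{i-l+1}\qquad(1\le i\le j).$$
These variables have mean zero and variance less than $2$. Let $J=j\kappa$, and split $\{1,\dots,J\}$ into consecutive blocks $B_1,\dots,B_j$ of length $\kappa$. Let $(Y,\PP_Y)$ be the finite product space with independent coordinates $y_1,\dots,y_J$, where $y_t$ has the law of $\eta_i$ for $t\in B_i$.

For ${\bf t}=(t_1,\dots,t_j)\in B_1\times\dots\times B_j$ we define another probability $\PP_{\bf t}$ on $Y$. Under it, $(y_{t_1},\dots,y_{t_j})$ has the joint law of $(\eta_1,\dots,\eta_j)$. The other coordinates keep their laws, and are independent of this vector and of each other. With $A=2^{j^2+1}$ we have $\PP_Y+\PP_{\bf t}\le A\PP_Y$.

Put $\tau=(AJ/c_0)^2$, where we may assume $c_0\le1/10$, and $\Lambda=C_j\log\tau$. Since $\Lambda$ grows only logarithmically with $\kappa$, we can fix $\kappa$ so that
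\begin{equation}\label{kappa}
\frac{2j+8j^2\Lambda}\kappa\le\frac1{j^2A}.
\end{equation}
Let $(Z,\nu+\mu_0,H)$ be the tower over the functions $\gamma_t=y_t$. Let $w$ be the weight given by Proposition \ref{weight}, with $p=2$, for these towers, measures $\nu$ and numbers $\tau$, as $j=1,2,\dots$. It does not depend on any testing system.

A measure $\widetilde\mu$ on $\Omega\times Y$ defines a measure $\mu$ on $D_j$ by $\int|f|^2d\mu=\int|\widetilde f|^2d\widetilde\mu$. Given a testing system of rank $j$, we use the map $b\mapsto\widetilde b$ to regard each $V_Q$ as a subspace of $L^2(\mu_0)$.

{\it The measure.} For $i=1,\dots,j$ in turn, we discard some strings $v$ of length $(i-1)\kappa$, with all their extensions, and assign an index $t_i(v)\in B_i$ to the remaining ones. We begin with $t_1=1$. Let $i\ge2$, and let $v$ be a surviving string of length $(i-1)\kappa$. Its initial segments determine $t_1,\dots,t_{i-1}$. For $t\in B_i$ put
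$$\Delta_{v,t}b=\one_v\,\big(\E_Y[b\,|\,y_{t_1},\dots,y_{t_{i-1}},y_t]-\E_Y[b\,|\,y_{t_1},\dots,y_{t_{i-1}}]\big),$$
where $\E_Y$ is the conditional expectation for $\PP_Y$, with $\xi$ fixed. By independence, these operators are projections on mutually orthogonal subspaces of $L^2(\mu_0)$.

Let $I_Q(v,t)$ be the squared Hilbert--Schmidt norm of $\Delta_{v,t}$ on $V_Q$ if $Q$ is large for $v$, and zero otherwise. Then $\sum_{v,t}I_Q(v,t)\le j$, and Lemma \ref{count} gives
$$\sum_v\PP(v)\sum_{Q,t}I_Q(v,t)\le j\Lambda.$$
Discard the strings with $\sum_{Q,t}I_Q(v,t)>2j^2\Lambda$. Their total probability is at most $1/(2j)$. For the others, Lemma \ref{round} and (\ref{kappa}) give indices $t_i(v)$ such that
\begin{equation}\label{hidden}
\sum_vI_Q(v,t_i(v))\le\frac1{j^2A}\qquad\text{for every }Q.
\end{equation}

Let $\Omega'$ be the set of $\xi\in\Omega$ that are never discarded. Then $\PP(\Omega')\ge1/2$, and each $\xi\in\Omega'$ determines a vector ${\bf t}(\xi)$. We define
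$$d\widetilde\mu=d\PP(\xi)\,d\mu_\xi(y),\qquad\mu_\xi=\PP_Y+\one_{\Omega'}(\xi)\,\PP_{{\bf t}(\xi)}.$$
Thus $\mu_0\le\widetilde\mu\le A\mu_0$ and $\|y_t\|_{\mu_\xi}\le2$.

{\it The norm is large.} Put $c_t=j^{-1/2}$ where $t$ is one of the assigned indices $t_i$, and $c_t=0$ elsewhere. These coefficients satisfy the hypotheses of Proposition \ref{tower}(b), and
$$\Big\|\sum_tc_ty_t\Big\|_{\widetilde\mu}^2\ge\frac1{2j}\operatorname{Var}(\eta_1+\dots+\eta_j)=\frac1{2j}\sum_{l=1}^j\Big(1+\frac12+\dots+\frac1l\Big)^2\succeq\log^2j.$$
Since $\sqrt A\,J\delta\le1$, for large $j$ there is $F\in H$ with $\|F\|_\nu\le2$ and $\|F\|_{\widetilde\mu}\succeq\log j$. Proposition \ref{weight}(iii) gives $\|J_\mu\|\succeq\log j$.

{\it The testing constant is bounded.} By Proposition \ref{weight}(i) and (ii), it suffices to show that $|\int F\overline b\,d\widetilde\mu|\preceq\|F\|_\nu\|b\|_{\widetilde\mu}$ for $F\in H$ and $b\in V_Q$.

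Let $i_0$ be the largest $i\le j$ such that $jQ\subset U_v$ for some string $v$ of length $(i-1)\kappa$. If there is none, let $i_0=1$ and $v=\emptyset$. In either case $b$ is supported in $v\times Y$. For $i>i_0$, the square $Q$ is large for every string $v'$ of length $(i-1)\kappa$ such that $b$ does not vanish on $v'\times Y$.

Expand $F$ as in Proposition \ref{tower}(a). The error $e$ and the terms with $t\le|v|$ contribute $\preceq\sqrt A\,J\delta\|F\|_\nu\|b\|_{\widetilde\mu}$. By the Cauchy--Schwarz inequality, it remains to prove
\begin{equation}\label{bessel}
\E\sum_{t>|v|}\Big|\int y_t\,b\,d\mu_\xi\Big|^2\preceq\|b\|_{\widetilde\mu}^2.
\end{equation}
Bessel's inequality handles the part $\PP_Y$ of $\mu_\xi$. It also handles the part $\PP_{\bf t}$ for the indices $t\notin\{t_1,\dots,t_j\}$.

For the remaining indices, fix $\xi\in\Omega'$ and put $b_i=\E_Y[b\,|\,y_{t_1},\dots,y_{t_i}]$. The function $b_j$ is also the conditional expectation for $\PP_{\bf t}$. So we may replace $b$ by $b_j$, and $\|b_j\|_{\PP_{\bf t}}\le\|b\|_{\PP_{\bf t}}$. Under $\PP_{\bf t}$ we can realize $b_{i_0}$ as a function of $\varepsilon_1,\dots,\varepsilon_{i_0}$. If $a_l$ is its coefficient along $\varepsilon_l$, Hilbert's inequality gives
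$$\sum_{i\ge i_0}\Big|\int y_{t_i}b_{i_0}\,d\PP_{\bf t}\Big|^2=\sum_{i\ge i_0}\Big|\sum_{l\le i_0}\frac{a_l}{i-l+1}\Big|^2\preceq\|b_{i_0}\|_{\PP_{\bf t}}^2.$$
Therefore
$$\sum_{i\ge i_0}\Big|\int y_{t_i}b\,d\PP_{\bf t}\Big|^2\preceq\|b\|_{\PP_{\bf t}}^2+jA\,\|b_j-b_{i_0}\|_{\PP_Y}^2.$$
The differences $b_i-b_{i-1}$ are orthogonal in $L^2(\PP_Y)$, and for $i>i_0$ they are controlled by (\ref{hidden}). Hence
$$\E\big(\one_{\Omega'}\|b_j-b_{i_0}\|_{\PP_Y}^2\big)\le\frac1{jA}\|b\|_{\mu_0}^2,$$
and (\ref{bessel}) follows.

{\it The kernel constant is bounded.} Let $f=K_a/\|K_a\|$, and let $F\in H$ be given by Proposition \ref{weight}(ii). Let $F'\in H(\Theta_j^{-1}(a))$, and let $f'$ be the entire function attached to $F'$ in (iii). Then $f'(a)=0$, so $f\perp f'$. By (i), the Hermitian form
$$\langle f_1,f_2\rangle_{A^2(w)}-\langle\widetilde{f_1},\widetilde{f_2}\rangle_\nu$$
is positive semidefinite. Its value at $(f,f)$ is at most $1$, and by (iii) its value at $(f',f')$ is $\preceq\delta^2\|F'\|_\nu^2$. The Cauchy--Schwarz inequality gives $|\langle\widetilde f,F'\rangle_\nu|\preceq\delta\|F'\|_\nu$.

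So the projection of $F$ on $H(\Theta_j^{-1}(a))$ has norm $\preceq\delta$ in $L^2(\nu)$, and hence norm $\preceq\sqrt A\,\delta\le1$ in $L^2(\widetilde\mu)$. The same bound holds for $\widetilde f-F$. Proposition \ref{tower}(c) applies to the rest of $F$, and we conclude that $\|f\|_\mu\preceq1$.\qed

\proofof{theorem A}
A system of rank $r$ is also one of rank $j$ for every $j\ge r$. Take $j$ large in Theorem \ref{main} and divide $\mu$ by $\|J_\mu\|^2$. This gives (i) and (ii).

For the last assertion, add $\one_Q$ to each $V_Q$. Let $\mu_i$ be the measure obtained for $\varepsilon=4^{-i}$, and put $\mu=\sum_{i\ge1}4^i\mu_i$. Then $\|J_\mu\|\ge2^i$ for every $i$, while both constants of $\mu$ are at most $\sum2^{-i}$. Taking $f=1$ and $b=\one_Q$ in (\ref{test}) gives $\mu_i(\D)\preceq16^{-i}$, so $\mu$ is finite.\qed

\medskip
We identify $\D$ with the disc $\D\times\{0\}\subset\B^n$. A bounded number of local test functions for each dyadic cube of $\C^n$, or for each dyadic nonisotropic tent, restricts to a testing system on this disc.

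\begin{corollary}\label{besov}
Let $n\ge1$, $s\in\R$, and let $k\ge0$ be an integer with $k>s$. There is a positive continuous weight $w_1$ on $\B^n$ such that, for every testing system, some finite measure on $\D\times\{0\}$ satisfies {\rm(\ref{test})} for $B^2_s(w_1)$ and is not a Carleson measure for $B^2_s(w_1)$.
\end{corollary}

\proofof{corollary \ref{besov}}
Let $w$ be the weight of Theorem \ref{main}, and let $\Upsilon\,dA$ be the image of $dv$ under $z\mapsto z_1$. Put
$$w_1(z)=(1-|z|^2)^{1-2(k-s)}\,w(z_1)/\Upsilon(z_1).$$
The operator $R$ commutes with restriction to $\D$. By subharmonicity on the slices, the norm of $f$ in $B^2_s(w_1)$ is at least the norm of $(I+R)^kf(\cdot,0)$ in $A^2(w)$. Equality holds if $f$ depends only on $z_1$. So, for measures on $\D$, we may replace $B^2_s(w_1)$ by the space $(I+R)^{-k}A^2(w)$.

The measures $\mu$ of Theorem \ref{main} satisfy $\widetilde\mu\le A\mu_0$. By Lemma \ref{laplace} we can therefore choose the $M_j$, independently of the testing system, so that for $j\ge k$ the operator
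$$f\mapsto(M_jz)^k(I+R)^{-k}f-f$$
has norm at most $1$ from $A^2(w)$ to $L^2(\mu)$. Given a system $(V_Q)$, apply Theorem \ref{main} to the system $(z^kV_Q)$, and consider the measure $|M_jz|^{2k}\mu$. For the space $(I+R)^{-k}A^2(w)$, its testing constant is $\preceq1$ and its embedding has norm $\succeq\log j$ when $j$ is large. We finish by normalizing and summing, as in the proof of Theorem A.\qed

\begin{remark}
{\bf 1.} The same restriction and extension show that Theorem B holds for $B^p_s(w_1)$, with a suitable positive continuous weight $w_1$, for all $n$, $s$ and $k$.

{\bf 2.} Our weights are very irregular, and the results leave untouched the classes of weights mentioned in the introduction. Nor do they exclude conditions of capacitary type, which test on all compact sets, or conditions whose test functions depend on $\mu$.
\end{remark}

\end{document}
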